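# A determinant formula for permanents of doubly stochastic matrices, with sharp bounds for permutation mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the permanent of every doubly stochastic matrix $M$ is given by one explicit determinant, up to a factor $\exp(O(\|M\|_F^2))$. No spectral gap, symmetry or bound on the entries is assumed. We deduce a two-sided form of the van der Waerden theorem that is sharp up to absolute constants for every matrix. We also determine, for every permutation mixture and each of its marginals, the order of the Kullback–Leibler, Rényi-2 and Hellinger divergences from the i.i.d. approximation. Finally, we remove the exponential factor from the matrix inequality of Han and Niles-Weed.

## 1. Introduction

Throughout, $n\ge2$. The constants $c,C>0$ and those implicit in $O(\cdot)$ and $\asymp$ are absolute. Let $J$ be the $n\times n$ matrix with all entries $1/n$. A matrix is *centered* if its row and column sums vanish. For doubly stochastic $M$, put
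$$A=M-J,\qquad R(M)=\log\Big(\frac{n^n}{n!}\operatorname{per}M\Big).$$
Then $\|M\|_F^2=1+\|A\|_F^2$. The van der Waerden inequality, proved by Egorychev and Falikman, says that $R(M)\ge0$.

Let $P_1,\dots,P_n$ be probability measures with average $\bar P$. For a uniform permutation $\pi\in S_n$, define
$$\mathbb P_{n,k}=\mathbb E_\pi\bigotimes_{i=1}^kP_{\pi(i)},\qquad \mathbb Q_{n,k}=\bar P^{\otimes k},\qquad M_{ij}=\frac1n\int\frac{dP_i\,dP_j}{d\bar P}.$$
This *overlap matrix* $M$ is doubly stochastic and positive semidefinite (PSD). Han and Niles-Weed [1] showed that $\log(1+\chi^2(\mathbb P_{n,n}\|\mathbb Q_{n,n}))=R(M)$. The question behind [1, 2, 3] is how far $\mathbb P_{n,k}$ is from $\mathbb Q_{n,k}$.

### Previous results

- **Upper bounds.** For PSD $M$, [1] proves $R(M)\le-\log\det(I-A)$. The paper [2] refines this, and obtains $R(M)=O(\|A\|_F^2)$ when $\|A\|_F$ is below a small constant. These bounds can be far from the truth. For $A=2n^{-1/2}(I-J)$ they are of order $\sqrt n$, while $R(M)=O(1)$.
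- **Worst cases.** Liang and Han [3] obtain tight or nearly tight bounds for the supremum over several parametric families. They note that they have no general lower bound at finite $n$.
- **Lower bounds.** The Schrijver–Gurvits inequality [4, 5] gives $\operatorname{per}M\ge\exp(-n+\|M\|_F^2/2)$. Lavi [6] recently proved $R(M)\ge(\frac1{2n}+\frac1{3n^2})\|A\|_F^2$.
- **Asymptotics.** McCullagh [7] showed that $e^{R(M)}\sim\det(I-A^{\mathsf T}A)^{-1/2}$ for matrices with a spectral gap and entries on the scale $1/n$. See [8, 9] for recent work under such hypotheses.

### New results

For a complex $n\times n$ matrix $B$ with operator norm $\|B\|\le1$, define
$$H(B)=I-B^*B+\operatorname{diag}(B^*B),\qquad \Phi(B)=-\tfrac12\log\det H(B).$$
The matrix $H(B)$ is positive definite (see (1) below) and has unit diagonal, so $0\le\Phi(B)<\infty$.

**Theorem 1 (determinant formula).** *For every doubly stochastic $M$,*
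$$\operatorname{per}M=\frac{e^{-n}}{\sqrt{\det H(M)}}\,\exp\big(O(\|M\|_F^2)\big).$$

**Theorem 2 (two-sided van der Waerden theorem).** *For every doubly stochastic $M$,*
$$R(M)=\Phi(A)+O(\|A\|_F^2)\qquad\text{and}\qquad R(M)\asymp\|A\|_F^2+\Phi(A).$$

In particular $R(M)\ge c\|A\|_F^2$, which improves [6] by a factor of order $n$.

**Theorem 3 (permutation mixtures).** *Let $P_1,\dots,P_n$ be arbitrary, with overlap matrix $J+A$. Let $2\le k\le n$, $t=k/n$ and $\eta=t^2\|A\|_F^2$. If $D$ denotes either $\mathrm{KL}(\mathbb P_{n,k}\|\mathbb Q_{n,k})$ or $\log(1+\chi^2(\mathbb P_{n,k}\|\mathbb Q_{n,k}))$, then*
$$D=\Phi(tA)+O(\eta)\qquad\text{and}\qquad D\asymp\eta+\Phi(tA).$$
*The squared Hellinger distance satisfies $\mathrm{Hel}^2(\mathbb P_{n,k},\mathbb Q_{n,k})\asymp\min(1,\eta)$.*

Thus the total variation distance tends to zero **if and only if** $k\|A\|_F/n\to0$. Sufficiency follows from the argument in [2].

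For a square matrix $B$, let $e_k(B)=\frac1{k!}\sum_{|S|=|T|=k}\operatorname{per}B_{S,T}$.

**Theorem 4.** *If $A\in\mathbb C^{n\times n}$ is centered and $\|A\|_F=n$, then $|e_k(A)|\le C\binom nk$ for $1\le k\le n$.*

The bound in [2] is $(8e^2)^k\binom nk$, and that paper explains why tensorization fails to remove the exponential factor. Base $1$ is optimal: take $k=n$ and $A=zz^{\mathsf T}$, where $z$ lists the $n$th roots of unity.

Theorem 1 has two immediate consequences.

*Regular graphs.* Consider a simple $d$-regular bipartite graph with $n$ vertices on each side, whose biadjacency matrix has singular values $d\sigma_1,\dots,d\sigma_n$. Its number of perfect matchings is
$$(d/e)^n\prod_{i=1}^n\big(1+\tfrac1d-\sigma_i^2\big)^{-1/2}\,e^{O(n/d)}.$$
The bounds of Bregman [10] and Schrijver [4] leave a gap of $e^{\Theta(n\log d/d)}$. For $d\ge\delta n$, our formula is accurate to a factor depending only on $\delta$.

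*Low rank.* Suppose $W=D_1MD_2$ has rank $r$, where $D_1,D_2$ are positive diagonal matrices and $M$ is doubly stochastic. Since $\|M\|_F^2\le r$, Theorem 1 gives $\operatorname{per}W$ within a factor $e^{O(r)}$. The Sinkhorn and Bethe approximations lose a further logarithm in the exponent, and their guarantee uses the nonnegative rank [11].

The error in Theorem 1 has the right order. For the direct sum of $n/d$ uniform $d\times d$ blocks, $\log\operatorname{per}M+n-\Phi(M)\asymp n/d=\|M\|_F^2$, while $\Phi(M)\sim\frac n{2d}\log d$ for large $d$. When $\|M\|_F^2\asymp n$, the theorem does not compete with general approximation algorithms such as [12]. We do not optimize constants.

**Outline.** Section 3 bounds the permanent below in terms of an ordered partition of the columns. Section 4 finds a partition for which that bound matches the determinant. Section 5 proves the upper bound by estimating an entropy. Sections 6 and 7 deduce the theorems.

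## 2. Linear algebra

Let $\|B\|\le1$, and write $G=B^*B$, $F=\operatorname{tr}G$ and $H=H(B)$. Every PSD matrix satisfies $G\preceq n\operatorname{diag}G$, so
$$H\succeq I-(1-1/n)G\succeq I/n.\tag{1}$$
Let $\Pi_s$ be the spectral projection of $H$ onto its eigenvalues at most $s$. Sums over $\gamma$ run over the eigenvalues of $H$, with multiplicity.

**Lemma 5.**

(a) *$(\Pi_{1/2})_{jj}\le4G_{jj}$. Hence $\operatorname{rank}\Pi_{1/2}\le4F$.*

(b) *$\big|\Phi(B)-\frac12\sum_{\gamma\le1/2}\log(1/\gamma)\big|\le F$. In particular, $\Phi(B)\le F$ if $F<1/4$.*

(c) *If $B=J+A$ with $A$ centered, then $|\Phi(B)-\Phi(A)-\frac12\log n|\le F$.*

*Proof.* We have $((I-H)^2)_{jj}\le(G^2)_{jj}\le G_{jj}$ and $\Pi_{1/2}\preceq4(I-H)^2$. This gives (a), and also $\sum(\gamma-1)^2\le F$.

Since $\sum(\gamma-1)=0$,
$$2\Phi(B)-\sum_{\gamma\le1/2}\log\frac1\gamma=\sum_{\gamma\le1/2}(\gamma-1)+\sum_{\gamma>1/2}(\gamma-1-\log\gamma).$$
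Each term on the right is at most $2(\gamma-1)^2$ in absolute value. This gives (b).

For (c), note that $H(A)+I/n=H+J$ and $F=1+\|A\|_F^2$. By (1), $\operatorname{tr}H(A)^{-1}\le n+n\|A\|_F^2=nF$. Hence
$$0\le\log\det(H+J)-\log\det H(A)\le F.$$
With $u=\mathbf 1/\sqrt n$, we have $\det(H+J)=(1+u^*H^{-1}u)\det H$. Finally, $n/F=1/(u^*Hu)\le u^*H^{-1}u\le n$. ∎

## 3. Lower bounds for the permanent

In Sections 3 and 4, $M$ is doubly stochastic, $G=M^{\mathsf T}M$ and $F=\|M\|_F^2$. For a set $S$ of columns, define the cut weight
$$b(S)=\sum_{j\in S,\ l\notin S}G_{jl}.$$
A *cut system* is an ordered partition $V_1,\dots,V_m$ of $[n]$ together with sets $S_1,\dots,S_m$, where $S_a$ is the union of $V_a$ and some of the earlier blocks. Its *value* is
$$\frac12\sum_{a=1}^m\log\frac{|V_a|}{1+b(S_a)}.$$

**Proposition 6.**

(a) *If a cut system with $m$ blocks has value $\Lambda$, then $\log\operatorname{per}M\ge-n+\Lambda-Cm$.*

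(b) *$R(M)\ge\frac18(F-1-\log F)$.*

We follow Gurvits's capacity method [13], but minimize over all edge weights instead of only column weights. (Edge weights are also optimized in [12].) This keeps the marginals equal to $M$ at every stage. By continuity we may assume that all $M_{ij}>0$.

### Capacities

For a map $\omega:[n]\to[n]$ from rows to columns, let $N_V=|\omega^{-1}(V)|$ and $N_j=N_{\{j\}}$. For $V\subseteq U\subseteq[n]$, put
$$\Omega_U=\{\omega:N_j=1\text{ for all }j\notin U\},\qquad\Omega_{U,V}=\{\omega\in\Omega_U:N_V=|V|\}.$$
For a matrix $W$ with positive entries, put $W(\omega)=\prod_iW_{i\omega(i)}$. The *Gibbs measure* on a set $\Omega$ of maps is proportional to $W(\omega)$. Define
$$\operatorname{cap}\Omega=\inf_{W>0}\frac{\sum_{\omega\in\Omega}W(\omega)}{\prod_{i,j}(W_{ij}/M_{ij})^{M_{ij}}}.$$
Weighted AM–GM in each row gives $\operatorname{cap}\Omega_{[n]}=1$. If $|U|\le1$, then $\Omega_U$ consists of the bijections, and taking $W=M$ gives $\operatorname{cap}\Omega_U\le\operatorname{per}M$.

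Identify maps with their 0–1 matrices. By symmetry, the average of $\Omega_{U,V}$ is $J$. Write $M=\delta J+(1-\delta)M'$ with $\delta>0$ and $M'$ doubly stochastic. Birkhoff's theorem then shows that $M$ lies in the relative interior of the convex hull of $\Omega_{U,V}$. So the infimum defining $\operatorname{cap}\Omega_{U,V}$ is attained. At a minimizer, differentiation in $\log W_{ij}$ shows that the Gibbs measure on $\Omega_{U,V}$ satisfies
$$\Pr(\omega(i)=j)=M_{ij}.\tag{2}$$
Multiplying all columns in $V$ by one positive number preserves the set of minimizers.

A polynomial is *stable* if it has no zero with all variables in the open upper half-plane. Differentiation, identification of variables and real specialization preserve stability, or give the zero polynomial. Starting from $\prod_i\sum_jW_{ij}x_j$, we see that
$$p(x)=\sum_{\omega\in\Omega_U}W(\omega)\prod_{j\in U}x_j^{N_j}$$
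is stable. It is homogeneous of degree $|U|$. In particular, under the Gibbs measure on $\Omega_U$, the count $N_V$ has a real-rooted generating polynomial. It is therefore distributed as a sum of independent Bernoulli variables.

Identify the variables in $U\setminus V$ with one variable $y$, and take the coefficient of $y^{|U\setminus V|}$ in $p$. The result $q$ is the generating polynomial of $\Omega_{U,V}$. It is stable and homogeneous of degree $v=|V|$ in $v$ variables, with nonnegative coefficients. Gurvits's theorem [13] states that the coefficient of $\prod_{j\in V}x_j$ in such a polynomial is at least $\frac{v!}{v^v}\inf_{x>0}q(x)/\prod_{j\in V}x_j$. Evaluating $q$ at $x$ amounts to rescaling columns of $W$, and the columns of $M$ sum to one. Hence
$$\operatorname{cap}\Omega_{U\setminus V}\ge\frac{v!}{v^v}\operatorname{cap}\Omega_{U,V}.\tag{3}$$

### A switching identity

We use the classical device of switching alternating paths. Let $\emptyset\ne V\subsetneq U$, and let $W$ be a minimizer for $\Omega_{U,V}$. Sample $\omega,\omega'$ independently from the Gibbs measure on the larger set $\Omega_U$. Put $X=N_V(\omega)-|V|$ and $X'=N_V(\omega')-|V|$.

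For each row $i$, draw an arrow from $\omega(i)$ to $\omega'(i)$. Every column outside $U$ has one incoming and one outgoing arrow. The arrows therefore split uniquely into cycles outside $U$ and paths with both ends in $U$ and interior outside $U$. The two ends of a path may coincide. Call a path *active* if exactly one of its ends is in $V$.

Reversing a path means exchanging $\omega(i)$ and $\omega'(i)$ along it. This preserves membership in $\Omega_U^2$, the weight $W(\omega)W(\omega')$, the unoriented decomposition, and $X+X'$. Moreover, $X-X'$ is the number of active paths starting in $V$ minus the number ending in $V$.

If $X+X'=0$, the number of active paths is thus even, say $2\ell$. Exactly $\binom{2\ell}\ell$ of their $4^\ell$ orientations give $X=X'=0$. Writing $\mathbb E_0$ for expectation conditional on $X=X'=0$, we obtain
$$\Pr(X+X'=0)=\Pr(X=0)^2\;\mathbb E_0\Big[4^\ell\Big/\binom{2\ell}\ell\Big].\tag{4}$$
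Under this conditioning, $\omega$ and $\omega'$ are independent and satisfy (2). So the expected number of arrows from $j$ to $l$ is $G_{jl}$.

### Proof of Proposition 6(a)

Suppose $S\cap U=V$. Every active path contains an arrow between $S$ and its complement, so $\mathbb E_0\ell\le b(S)$. Since $4^\ell/\binom{2\ell}\ell\le\sqrt{1+4\ell}$, (4) and Jensen's inequality give
$$\Pr(X+X'=0)\le\Pr(X=0)^2\sqrt{1+4b(S)}.$$
Rescale the columns in $V$ so that $\mathbb EX=0$. This is possible because $N_V$ takes the values $0$ and $|U|$.

A sum of independent Bernoulli variables with integer mean and variance $\sigma^2$ equals its mean with probability $\asymp(1+\sigma^2)^{-1/2}$. Indeed, the mean is a mode [14], Chebyshev's inequality gives the lower bound, and Fourier inversion gives the upper bound. Apply this to $N_V(\omega)$ and to $N_V(\omega)+N_V(\omega')$. We get $\Pr(X+X'=0)\ge c\Pr(X=0)$, and therefore
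$$\operatorname{cap}\Omega_{U,V}\ge\Pr(X=0)\operatorname{cap}\Omega_U\ge\frac{c}{\sqrt{1+b(S)}}\operatorname{cap}\Omega_U.\tag{5}$$
The resulting bound on $\operatorname{cap}\Omega_{U,V}$ is trivial when $V=U$.

Apply (5) and (3) with $U=V_a\cup\dots\cup V_m$, $V=V_a$ and $S=S_a$, for $a=1,\dots,m$. Since $v!/v^v\ge e^{-v}\sqrt v$, part (a) follows. ∎

### Proof of Proposition 6(b)

Take $V=\{j\}$ and $|U|=k\ge2$, so that $\Omega_{U,V}=\Omega_{U\setminus\{j\}}$. After rescaling column $j$ of the minimizer, real-rootedness gives
$$\mathbb E\,x^{N_j}=\Pr(N_j=1)\prod_{i=1}^k(1+y_ix),\qquad y_i\ge0,\quad\sum_iy_i=1.$$
Hence $\Pr(X+X'=0)/\Pr(X=0)^2=2-\sum y_i^2$.

In (4) we now have $\ell\le1$. Also, $\ell=0$ whenever there is an arrow from $j$ to itself, which has conditional probability $G_{jj}$. So the same ratio is at most $2-G_{jj}$, and
$$\sum_i(y_i-1/k)^2\ge(G_{jj}-1/k)_+.$$
Take $x=k/(k-1)$. The second derivative of $y\mapsto\log(1+xy)$ is at most $-1/4$ on $[0,1]$. Thus
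$$\frac{\operatorname{cap}\Omega_U}{\operatorname{cap}\Omega_{U\setminus\{j\}}}\le\frac1x\prod_i(1+y_ix)\le\Big(\frac k{k-1}\Big)^{k-1}e^{-(G_{jj}-1/k)_+/8}.$$
Remove columns in a uniformly random order, and note that $\prod_{k=2}^n(\frac k{k-1})^{k-1}=n^n/n!$. By Jensen's inequality,
$$8R(M)\ge\sum_{k=1}^n\Big(\frac Fn-\frac1k\Big)_+\ge\int_{n/F}^n\Big(\frac Fn-\frac1s\Big)ds=F-1-\log F.$$
Here the term $k=1$ is zero. ∎

## 4. A cut system that attains the determinant

**Proposition 7.** *Every doubly stochastic $M$ has a cut system with at most $140F$ blocks and value at least $\Phi(M)-CF$.*

*Proof.* Put $H=H(M)$ and $\Sigma=I-G$. Since $G$ is doubly stochastic, $\langle f,\Sigma f\rangle=\frac12\sum_{j,l}G_{jl}(f_j-f_l)^2$ for real $f$.

**Step 1: an embedding.** We claim that $(H^{-1})_{jj}\le8$. Equivalently, $\langle f,Hf\rangle\ge1/8$ whenever $f_j=1$. Let $S=\{l:f_l>1/2\}$. If $\sum_{l\in S}G_{ll}\ge1/2$, then $\sum_lG_{ll}f_l^2\ge1/8$. Otherwise $\|G_{S,S}\|\le1/2$, and $u=(f-1/2)_+$ satisfies
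$$\langle f,\Sigma f\rangle\ge\langle u,\Sigma u\rangle\ge\|u\|^2/2\ge1/8.$$
This proves the claim.

Let $K=\Pi_{1/2}H^{-1}$, let $x_j$ be the $j$th column of $K^{1/2}$, and put $d_{jl}=\|x_j-x_l\|$. By the claim and Lemma 5(a),
$$\|x_j\|^2\le8,\qquad\tfrac12\sum_{j,l}G_{jl}d_{jl}^2=\operatorname{tr}\Sigma K\le\operatorname{tr}HK\le4F.\tag{6}$$

**Step 2: clustering.** We adapt the radii used for facility location by Mettu and Plaxton [15]. Let $r_j$ be the least $r>0$ such that $|\{l:d_{jl}\le r\}|\ge r^{-2}$. Then
$$|r_j-r_l|\le d_{jl},\qquad|\{l:d_{jl}<r_j\}|\le r_j^{-2}.$$
Call the ordered pair $(j,l)$ *close* if $d_{jl}<r_j/2$. For a close pair, $r_j<2r_l$ and $d_{jl}<r_l$. Using $G_{jl}\le(G_{jj}+G_{ll})/2$, we get
$$\sum_jr_j^2=\sum_{j,l}G_{jl}r_j^2\le4\sum_{j,l}G_{jl}d_{jl}^2+\sum_{(j,l)\text{ close}}\Big(\tfrac12G_{jj}r_j^2+2G_{ll}r_l^2\Big)\le35F.$$

Process the indices in nondecreasing order of $r_j$. If an existing center lies within distance $4r_j$ of $j$, assign $j$ to one such center. Otherwise make $j$ a new center, assigned to itself. This partitions $[n]$ into blocks $V_1,\dots,V_m$.

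The balls $\{l:d_{jl}\le r_j\}$ around distinct centers $j$ are disjoint. Every $l$ in such a ball has $r_l\ge r_j/2$. Otherwise $l$ was processed before $j$, and its center lies within $4r_l+r_j<3r_j$ of $j$, so $j$ would not be a center. Each ball therefore contributes at least $1/4$ to $\sum r_l^2$, and $m\le140F$.

Let $\bar x_a$ be the mean of the $x_j$ over $V_a$. The mean minimizes the sum of squared distances, so
$$\sum_a\sum_{j\in V_a}\|x_j-\bar x_a\|^2\le16\sum_jr_j^2\le CF.\tag{7}$$

**Step 3: comparing determinants.** Let $L_{aa'}=\langle\mathbf 1_{V_a},\Sigma\mathbf 1_{V_{a'}}\rangle$. This is the Laplacian of the weighted graph obtained from $G$ by contracting the blocks.

For $f\in\mathbb R^n$, let $f_{[a]}$ be its mean on $V_a$, and let $\bar f$ be the vector equal to $f_{[a]}$ on each $V_a$. Define a positive definite matrix $Y$ by
$$\langle f,Yf\rangle=\langle\bar f,\Sigma\bar f\rangle+\sum_af_{[a]}^2+\|f-\bar f\|^2.$$
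Then $\det Y=\det(I+L)/\prod_a|V_a|$ and $\operatorname{tr}Y\le n+m$. Since $0\preceq\Sigma\preceq I$,
$$\langle f,Yf\rangle\le2\langle f,\Sigma f\rangle+\sum_af_{[a]}^2+3\|f-\bar f\|^2.$$
Averaging over $f\sim N(0,K)$ and using (6) and (7) gives $\operatorname{tr}YK\le CF$. The inequality $\log y\le y-1$ now yields
$$\log\det Y+\log\det(I+K)\le\operatorname{tr}\big(Y(I+K)\big)-n\le CF.$$
By Lemma 5(b), $\log\det(I+K)\ge2\Phi(M)-2F$. Therefore
$$\sum_a\log|V_a|-\log\det(I+L)\ge2\Phi(M)-CF.\tag{8}$$

**Step 4: ordering the blocks.** We list the blocks one at a time. Let $T\subseteq[m]$ be the set not yet listed. For $a\in T$, let $h_a$ minimize $\langle h,(I+L)h\rangle$ subject to $h(a)=1$ and $h=0$ on $T\setminus\{a\}$. The minimum is a ratio of principal minors:
$$\rho_a=\frac{\det(I+L)_{T^c\cup\{a\}}}{\det(I+L)_{T^c}}.$$
The maximum principle gives $h_a\ge0$ and $\sum_{a\in T}h_a\le1$ pointwise. Choose $a\in T$ with $\|h_a\|_1\le m/|T|$, and list it next.

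Let $1=t_1>\dots>t_q$ be the values of $h_a$ exceeding $1/2$, and put $t_{q+1}=1/2$. Then $q\le2m/|T|$. Each level set $\{h_a\ge t_i\}$ with $i\le q$ consists of $a$ and some previously listed blocks. Let $S_a$ be the union of the blocks in a level set of least cut weight.

An edge that crosses the level sets with indices in a set $E$ has squared increment at least $\sum_{i\in E}(t_i-t_{i+1})^2$. Hence
$$\rho_a\ge1+b(S_a)\sum_{i=1}^q(t_i-t_{i+1})^2\ge1+\frac{b(S_a)}{4q}\ge\frac{|T|}{8m}\big(1+b(S_a)\big).$$
The product of the chosen $\rho_a$ telescopes to $\det(I+L)$. Thus
$$\prod_a(1+b(S_a))\le\frac{(8m)^m}{m!}\det(I+L)\le(8e)^m\det(I+L).$$
Together with (8), this proves the proposition. ∎

## 5. The upper bound

**Proposition 8.** *If $S$ is Hermitian and $0\preceq S\preceq I$, then*
$$\log\operatorname{per}S\le-n+\Phi(S)+C(1+\|S\|_F^2).$$

*Proof.* Use the notation of Section 2 with $B=S$. As in [1], we start from Wick's formula $\operatorname{per}S=\mathbb E\prod_j|g_j|^2$, where $g\sim\mathcal{CN}(0,S)$.

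Let $\varepsilon>0$ be a small absolute constant. Let $\mathcal V$ be the span of the eigenvectors of $S$ with eigenvalue above $\varepsilon$, so that $r=\dim\mathcal V\le F/\varepsilon^2$. Write $g=h+w$ with independent $h\in\mathcal V$ and $w\in\mathcal V^\perp$. The covariance $T$ of $w$ satisfies $\|T\|\le\varepsilon$, $\|T\|_F^2\le F$ and $Th=0$. Write
$$h_j=(1+d_j)z_j,\qquad|z_j|=1,\quad d_j=|h_j|-1.$$

**Step 1: integrating out $w$.** We show that, for every $h\in\mathcal V$,
$$\mathbb E_w\prod_j\big(e\,|h_j+w_j|^2\big)\le\exp\Big(\|h\|^2-\tfrac12\|d\|^2+C(1+F)\Big).\tag{9}$$
Constants in this step do not depend on $\varepsilon$.

Fix a smooth nondecreasing function $\lambda(s)\ge s$ on $[0,\infty)$ that is a positive constant near $0$ and equals $s$ for $s\ge1/4$. For $y\in\mathbb C$, put $\psi(y)=1+2\log\lambda(|y|)$. Then
$$e|y|^2\le e^{\psi(y)},\qquad\psi(y)\le2|y|-1=|y|^2-(|y|-1)^2.$$
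The first and second derivatives of $\psi$ are bounded. For $|y|>1/4$, the function $\psi$ is harmonic, and its gradient, viewed as a complex number, is $2/\bar y$. In particular, $|\Delta\psi(y)|\le C(|y|-1)^2$ everywhere.

Let $\Theta=\sum_j\psi(h_j+w_j)$. The heat equation gives
$$\mathbb E\psi(h_j+w_j)-\psi(h_j)=\frac{T_{jj}}4\int_0^1\mathbb E\,\Delta\psi(h_j+\sqrt s\,w_j)\,ds\le CT_{jj}(d_j^2+T_{jj}).$$
Hence
$$\mathbb E\Theta\le\|h\|^2-(1-C\varepsilon)\|d\|^2+CF.\tag{10}$$

The Maurey–Pisier inequality [16] states that a smooth Lipschitz function $\Theta$ of a standard real Gaussian vector satisfies $\mathbb Ee^{\Theta-\mathbb E\Theta}\le\mathbb E\exp(\frac{\pi^2}8\|\nabla\Theta\|^2)$. Write $w=T^{1/2}\xi$ with $\xi\sim\mathcal{CN}(0,I)$. Since $T^{1/2}h=0$, the gradient in standard real coordinates has norm at most $\|T^{1/2}v\|$, where
$$v_j=\nabla\psi(h_j+w_j)-2h_j=-2z_j^2\bar w_j+O\big(|d_j|+\min(|w_j|,|w_j|^2)\big).$$
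To see the last equality, replace $h_j$ by $z_j$ at a cost of $O(|d_j|)$. Then expand $2/(\bar z_j+\bar w_j)$ if $|w_j|\le1/2$, and use boundedness of $\nabla\psi$ otherwise.

It follows that $\|\nabla\Theta\|^2\le C\varepsilon\|d\|^2+CY^2$, where $Z=\operatorname{diag}(z_j)$ and
$$Y=\|T^{1/2}Z^2\bar w\|+\Big(\sum_j\min(|w_j|,|w_j|^2)^2\Big)^{1/2}.$$
We have $\mathbb EY^2\le2\|T\|_F^2+4\sum_jT_{jj}^2\le6F$. Also, $Y$ is a $3\sqrt\varepsilon$-Lipschitz function of $\xi$. For small enough $\varepsilon$, Gaussian concentration gives
$$\mathbb Ee^{CY^2}\le e^{2C(\mathbb EY)^2}\,\mathbb Ee^{2C(Y-\mathbb EY)^2}\le2e^{12CF}.$$
With (10), this proves (9). We now fix $\varepsilon$.

The density of $h$ on $\mathcal V$ is at most $\varepsilon^{-r}e^{-\langle h,S^{-1}h\rangle}$. On $\mathcal V$ we have $S^{-1}-I\succeq\frac12(I-G)$. Also, $\sum_jG_{jj}|h_j|^2\le2F+2\|d\|^2$. Integrating (9) therefore gives
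$$e^n\operatorname{per}S\le e^{C(1+F)}\mathcal Z,\qquad\mathcal Z=\int_{\mathcal V}\exp\Big(-\tfrac18\langle h,Hh\rangle-\tfrac14\|d\|^2\Big)dh.\tag{11}$$
If $r=0$, we are done. Otherwise it remains to prove $\log\mathcal Z\le\Phi(S)+CF$.

**Step 2: an entropy estimate.** From now on, let $h$ have density proportional to the integrand in (11). With $\operatorname{ent}$ denoting differential entropy on $\mathcal V$,
$$\log\mathcal Z=\operatorname{ent}(h)-\tfrac18\mathbb E\langle h,Hh\rangle-\tfrac14\mathbb E\|d\|^2.\tag{12}$$
Let $\xi\sim\mathcal{CN}(0,I_n)$ be independent of $h$, and put $h^{(s)}=h+\xi/\sqrt s$. Let $\operatorname{mmse}(s)$ be the least mean squared error in estimating $h$ from $h^{(s)}$. The complex form of the Guo–Shamai–Verdú formula [17] gives the mutual information as
$$\mathcal I(h;h^{(s_0)})=\int_0^{s_0}\operatorname{mmse}(s)\,ds.$$
Project $h^{(s_0)}$ onto $\mathcal V$. Since adding independent noise increases entropy,
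$$\operatorname{ent}(h)\le r\log(\pi e/s_0)+\int_0^{s_0}\operatorname{mmse}(s)\,ds.\tag{13}$$

For $s\le s_0$, write $\Pi=\Pi_{s/(2s_0)}$. Estimate $h_j$ by a point $\hat h_j$ of the unit circle nearest to $(\Pi h^{(s)})_j$. This rounding removes the radial half of the noise, which produces the exponent $1/2$ in Theorem 1.

Put $\beta=(I-\Pi)h$ and $\nu_j=\Pi_{jj}/s$. We claim that
$$\mathbb E_\xi|\hat h_j-h_j|^2\le\tfrac12\nu_j+C\big(\min(1,\nu_j)^{3/2}+|\beta_j|^2+d_j^2\big),\tag{14}$$
with $C$ independent of $s_0$. If one of $\nu_j,|\beta_j|,|d_j|$ is at least $1$, this follows from $|\hat h_j-h_j|\le2+|d_j|$.

Otherwise write $(\Pi h^{(s)})_j=z_j(1+y)$. Given $h$, the variable $y$ has law $\mathcal{CN}(d_j-\bar z_j\beta_j,\nu_j)$. For all $y\in\mathbb C$ we have $\bar z_j\hat h_j=1+i\operatorname{Im}y+O(|y|^2)$, so
$$|\hat h_j-h_j|^2\le(\operatorname{Im}y)^2+2d_j^2+C(|y|^3+|y|^4).$$
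Now $\mathbb E_\xi(\operatorname{Im}y)^2\le\nu_j/2+|\beta_j|^2$ and $\mathbb E_\xi(|y|^3+|y|^4)\le C(\nu_j^{3/2}+|\beta_j|^2+d_j^2)$. This proves (14).

Sum (14) over $j$ and integrate over $s$. Lemma 5 and the spectral theorem give
$$\int_0^{s_0}\frac12\sum_j\nu_j\,ds=\frac12\sum_{\gamma\le1/2}\log\frac1{2\gamma}\le\Phi(S)+F,$$
$$\int_0^{s_0}\sum_j\min(1,\nu_j)^{3/2}ds\le\sum_j\int_0^\infty\min(1,4G_{jj}/s)^{3/2}ds=12F,$$
$$\int_0^{s_0}\|\beta\|^2ds\le2s_0\langle h,Hh\rangle.$$
Consequently
$$\int_0^{s_0}\operatorname{mmse}(s)\,ds\le\Phi(S)+CF+Cs_0\,\mathbb E\big(\langle h,Hh\rangle+\|d\|^2\big).$$
Choose $s_0$ so that $Cs_0=1/8$. Since $r\le CF$, (12) and (13) give $\log\mathcal Z\le\Phi(S)+CF$. ∎

## 6. Proofs of Theorems 1, 4 and 2

Put $a_k(B)=n^ke_k(B)/\binom nk$, with $a_0=1$. Expanding the permanent gives
$$\frac{n^n}{n!}\operatorname{per}(J+B)=\sum_{k=0}^na_k(B).\tag{15}$$
Let $\zeta\in(\mathbb C^n)^{\otimes k}$ be the indicator of the $k$-tuples with distinct entries. Then $(k!)^2e_k(B)=\langle\zeta,B^{\otimes k}\zeta\rangle$. This has two consequences.

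First, if $B_1,B_2$ are PSD, the polynomial $a_k(xB_1+yB_2)$ has nonnegative coefficients.

Second, write $|B|=(B^*B)^{1/2}$. Polar decomposition and Cauchy–Schwarz give, as in Marcus and Newman [18],
$$|a_k(B)|^2\le a_k(|B|)\,a_k(|B^*|).\tag{16}$$
For $k=n$, this reads $|\operatorname{per}B|^2\le\operatorname{per}|B|\cdot\operatorname{per}|B^*|$.

**Proof of Theorem 1.** Put $\Lambda=n+\log\operatorname{per}M$ and $F=\|M\|_F^2\ge1$. Propositions 6(a) and 7, applied to $M$ and to $M^{\mathsf T}$, give
$$\Lambda\ge\Phi(M)-CF,\qquad\Lambda\ge\Phi(M^{\mathsf T})-CF.$$
Since $\Phi(|B|)=\Phi(B)$, inequality (16) and Proposition 8 give
$$2\Lambda\le\Phi(M)+\Phi(M^{\mathsf T})+CF\le\Phi(M)+\Lambda+C'F.$$
Thus $\Lambda=\Phi(M)+O(F)$. ∎

**Proof of Theorem 4.** By homogeneity and (16), it suffices to prove $a_k(A)\le C$ for centered PSD $A$ with $\|A\|_F=1$.

Let $B$ be centered and PSD, with $\|B\|<1$ and $\|B\|_F\le2$. Identity (15), Proposition 8, Lemma 5(c) and Stirling's formula give
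$$a_k(B)\le Ce^{\Phi(B)}\le C\det(I-B^2)^{-1/2}.\tag{17}$$

Write $A=\sigma uu^*+A'$, where $\sigma=\|A\|$ and $u$ is a corresponding unit eigenvector. Put $\tau=\|A'\|_F=\sqrt{1-\sigma^2}$. If $\tau\ge1/5$, then $\det(I-A^2)\ge c$, and (17) finishes the proof.

The vector inequality [2, Theorem 1.1] states that $|e_k(z)|^2\le24\binom nk$ if $\sum z_i=0$ and $\|z\|^2=n$, where $e_k(z)$ is the elementary symmetric polynomial. Since $e_k(uu^*)=|e_k(u)|^2$, it gives $a_k(uu^*)\le24$. This settles $\tau=0$.

For $0<\tau<1/5$, write
$$a_k(xuu^*+yA'/\tau)=\sum_{j=0}^kc_jx^{k-j}y^j,\qquad c_j\ge0,\quad c_0\le24.$$
Apply (17) with $x=1-1/(2k)$ and $y=1/2$. Its right side is at most $C\sqrt k$, and $x^k\ge1/2$, so $c_j\le C\sqrt k\,2^j$. Since $2\tau/\sigma<1/2$,
$$a_k(A)\le24+C\sqrt k\,\sigma^k\sum_{j\ge1}(2\tau/\sigma)^j\le24+C'\sqrt k\,\tau e^{-k\tau^2/2}\le C''.\qquad∎$$

**Proof of Theorem 2.** Put $\eta=\|A\|_F^2$. It suffices to show that $R(M)=\Phi(A)+O(\eta)$ and $R(M)\ge c\eta$, since these also imply $\Phi(A)\le CR(M)$.

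Centering gives $a_1(A)=0$ and $a_2(A)=\frac n{2(n-1)}\eta$. Theorem 4 gives $|a_k(A)|\le C\eta^{k/2}$. By (15), there is an absolute $\eta_0\in(0,1/4)$ such that $R(M)\asymp\eta$ whenever $\eta\le\eta_0$. In this range $0\le\Phi(A)\le\eta$ by Lemma 5(b), so both claims hold.

For $\eta>\eta_0$, Theorem 1, Lemma 5(c) and Stirling's formula give $R(M)=\Phi(A)+O(\eta)$. Proposition 6(b) gives $R(M)\ge\frac18(\eta-\log(1+\eta))\ge c\eta$. ∎

## 7. Proof of Theorem 3

Write $\mathbb P=\mathbb P_{n,k}$, $\mathbb Q=\mathbb Q_{n,k}$ and $M_t=J+tA$. Let $w(x)$ be the probability vector with entries $w_j(x)=\frac1n\frac{dP_j}{d\bar P}(x)$. Then
$$M_{ij}=\int w_j\,dP_i=n\int w_iw_j\,d\bar P.$$

### The upper bound

This computation is from [1, 2]. For independent uniform permutations $\pi,\pi'$,
$$1+\chi^2(\mathbb P\|\mathbb Q)=\mathbb E\prod_{i=1}^k\big(1+nA_{\pi(i)\pi'(i)}\big)=\sum_{l=0}^k\frac{\binom kl}{\binom nl}a_l(A)\le\sum_{l=0}^nt^la_l(A)=e^{R(M_t)}.$$
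By Theorem 2,
$$\mathrm{KL}\le\log(1+\chi^2)\le\Phi(tA)+C\eta.\tag{18}$$
We will prove
$$\mathrm{KL}\ge\Phi(tA)-C(1+\eta)\qquad\text{and}\qquad\mathrm{KL}\ge c\eta.\tag{19}$$
Since $\Phi(tA)\le\eta$ for $\eta<1/4$, (18) and (19) imply both assertions about $D$.

### The first bound in (19)

Give each observation $X_i$ a random label in $[n]$ with law $w(X_i)$, and append $n-k$ independent uniform labels. Let $N_S$ count the labels in $S$. Take the cut system of Proposition 7 for $M_t$. It has $m\le140(1+\eta)$ blocks, and $b$ now denotes the cut weight for $M_t$.

Under $\mathbb Q$, all $n$ labels are independent and uniform. So $(N_{V_a})_a$ is distributed as independent Poisson variables with means $|V_a|$, conditioned to sum to $n$. Each of its atoms therefore has mass at most $e\sqrt n\prod_a|V_a|^{-1/2}$.

Under $\mathbb P$, the counts can be generated as follows. Choose a uniform $k$-subset $E\subseteq[n]$. Independently give each $i\in E$ a label drawn from row $i$ of $M$, and each $i\notin E$ a uniform label.

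Let $Y_i$ indicate that the label of $i$ is in $S$, and put $\alpha_i=\sum_{j\in S}A_{ij}$. Then $\mathbb E[Y_i\mid E]=|S|/n+\alpha_i\mathbf 1_{i\in E}$ and $\sum_i\operatorname{Var}Y_i=b(S)$. Since $\sum_i\alpha_i=0$,
$$\sum_{i\ne l}\operatorname{Cov}(Y_i,Y_l)=\frac{t(1-t)}{n-1}\sum_i\alpha_i^2\le\sum_i\operatorname{Var}Y_i.$$
Thus $\operatorname{Var}N_S\le2b(S)$.

The counts $(N_{S_a})_a$ determine $(N_{V_a})_a$. An integer variable with variance $\sigma^2$ has entropy at most $\frac12\log(2\pi e(\sigma^2+\frac1{12}))$. So the entropy of $(N_{V_a})_a$ under $\mathbb P$ is at most $\frac12\sum_a\log(1+b(S_a))+Cm$. Data processing and the bound on atoms give
$$\mathrm{KL}\ge\frac12\sum_a\log\frac{|V_a|}{1+b(S_a)}-\frac12\log n-Cm.$$
By Proposition 7 and Lemma 5(c), the right side is at least $\Phi(tA)-C(1+\eta)$.

### The second bound in (19)

Put $\tilde w=w-\mathbf 1/n$, and use the statistic
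$$T=-\sum_{1\le i\ne l\le k}\langle\tilde w(X_i),\tilde w(X_l)\rangle.$$
Under $P_i$, the mean of $\tilde w$ is row $i$ of $A$. Under $\bar P$, it has mean zero and covariance $A/n$. Hence
$$\mathbb E_{\mathbb P}T=\frac{k(k-1)}{n(n-1)}\|A\|_F^2\ge\frac\eta2,\qquad\mathbb E_{\mathbb Q}T=0,\qquad\mathbb E_{\mathbb Q}T^2\le2\eta.\tag{20}$$
We claim that, for all $\theta>0$ below an absolute constant,
$$\log\mathbb E_{\mathbb Q}e^{\theta T/4}\le2\theta^2\eta.\tag{21}$$
The variational formula for KL then gives $\mathrm{KL}\ge(\theta/8-2\theta^2)\eta$, which is at least $c\eta$ for a suitable fixed $\theta$.

To prove (21), we use decoupling [19, §6.1]. For independent mean-zero vectors $y_i$, independent copies $y_i'$, and a convex function $\Psi$, it states that
$$\mathbb E\Psi\Big(\sum_{i\ne l}\langle y_i,y_l\rangle\Big)\le\mathbb E\Psi\Big(4\sum_{i,l}\langle y_i,y_l'\rangle\Big).$$
Let $X_1',\dots,X_k'$ be independent with law $\bar P$. The kernel $\kappa(x,y)=n\langle w(x),w(y)\rangle$ is a probability density with respect to $\bar P$ in each variable. Define
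$$u(x)=\frac1n\sum_{l=1}^k\kappa(x,X_l')-t,\qquad\phi(y)=e^{-y}-1+y,\qquad Z=k\int\phi(\theta u)\,d\bar P.$$
Then $u\ge-1$ and $\int u\,d\bar P=0$. Decoupling and integration over the $X_i$ give
$$\mathbb E_{\mathbb Q}e^{\theta T/4}\le\mathbb E\,e^{-\theta\sum_iu(X_i)}=\mathbb E(1+Z/k)^k\le\mathbb Ee^Z.$$
For $y\ge-1$, we have $\phi(y)\le y^2$ and $\phi'(y)^2(|y|+2)\le C\phi(y)$. For $\theta\le1$, the first of these gives $\mathbb EZ\le\theta^2\eta$.

Obtain $Z_l$ from $Z$ by replacing $X_l'$ with an independent copy $X_l''$. By convexity of $\phi$,
$$Z-Z_l\le t\theta\int\phi'(\theta u)\big(\kappa(\cdot,X_l')-\kappa(\cdot,X_l'')\big)\,d\bar P.$$
Apply Jensen's inequality to each of the two densities and sum over $l$. This gives
$$V_+:=\sum_l\mathbb E\big[(Z-Z_l)_+^2\mid X'\big]\le2t^2\theta^2n\int\phi'(\theta u)^2(u+2t)\,d\bar P\le C\theta Z.$$
Boucheron, Lugosi and Massart [20, Theorem 5] show that if a function $Z$ of independent variables satisfies $V_+\le aZ$ with $0<a<1$, then $\log\mathbb Ee^{Z-\mathbb EZ}\le\frac a{1-a}\mathbb EZ$. When $C\theta\le1/2$, we get $\log\mathbb Ee^Z\le2\mathbb EZ\le2\theta^2\eta$. This proves (21), and hence (19).

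### The Hellinger distance

Let $L=d\mathbb P/d\mathbb Q$, so that $\mathrm{Hel}^2=\mathbb E_{\mathbb Q}(\sqrt L-1)^2\le2$.

Suppose first that $\eta\le1/8$. Then (18) and Lemma 5(b) give $\mathrm{Hel}^2\le\chi^2\le C\eta$. Since $e^y-1-y\ge y_+^4/24$, (21) gives $\mathbb E_{\mathbb Q}T_+^4\le C\eta$. Therefore
$$\mathbb E_{\mathbb Q}[LT_+^2]\le\mathbb E_{\mathbb Q}T^2+\sqrt{\chi^2\,\mathbb E_{\mathbb Q}T_+^4}\le C\eta.$$
Pointwise, $(L-1)T\le|\sqrt L-1|\,(2|T|+\sqrt L\,T_+)$. By (20) and Cauchy–Schwarz, $\eta/2\le C\sqrt\eta\,\mathrm{Hel}$. Thus $\mathrm{Hel}^2\asymp\eta$.

If $\eta>1/8$, replace each observation independently by an erasure symbol with probability $1-s$. The result is again a permutation mixture, with overlap matrix $J+sA$, and the Hellinger distance does not increase. Choosing $s^2\eta=1/8$ gives $\mathrm{Hel}^2\ge c$. ∎
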